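\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\title{The uniform estimate for the quaternionic Calabi problem
by a two-point maximum principle.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\eps{\varepsilon}
\def\Ome{\Omega}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\pt{\partial}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Alesker--Shelukhin $C^0$ estimate for the
quaternionic Monge-Amp\`ere equation on compact connected HKT-manifolds. It
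applies the second derivative test to one explicit function on $M\times M$, and
uses no integral estimate on the solution and no result from elliptic theory.
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{The setting and the statement of the theorem.}
The purpose of this note is a short proof of Theorem \ref{T:main} below.
The quaternionic Monge-Amp\`ere operator was defined on $\HH^n$ by Alesker
\cite{A03}, and on hypercomplex manifolds by Alesker and Verbitsky \cite{AV06},
who went on to propose in \cite{AV10} a quaternionic counterpart of the
Calabi-Yau theorem \cite{Yau}. Their conjecture has been confirmed on manifolds
carrying a flat hyper-K\"ahler metric \cite{A13}, on all hyper-K\"ahler manifolds
\cite{DS}, and recently on locally conformally hyper-K\"ahler ones \cite{GV26}.
The $C^0$ {\itshape a priori} estimate holds with no such restriction. This is
the theorem of Alesker and Shelukhin \cite{AS17} which we reprove.

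\medskip

We first fix the terminology.

\begin{definition}
A \textit{hyper-Hermitian manifold} $(M^{4n},I,J,K,\rho)$ is a Riemannian
manifold $(M,\rho)$ with three $\rho$-orthogonal complex structures, acting on
$TM$ from the right and satisfying $IJ=-JI=K$.
\end{definition}

Types of forms and the operators $\pt,\bar\pt$ always refer to $I$. We let $J$
act on forms by $(J\alpha)(X_1,\dots,X_k)=\alpha(X_1J,\dots,X_kJ)$, and put
$\pt_J:=J^{-1}\circ\bar\pt\circ J$ as in \cite{V02}. The metric is encoded by
the $(2,0)$-form
$$\Ome(X,Y):=-\rho(X,YJ)+\sqrt{-1}\,\rho(X,YK).$$

\begin{definition}
An \textit{HKT-manifold} is a hyper-Hermitian manifold with $\pt\Ome=0$.
\end{definition}

The quaternionic Calabi problem asks whether, on a compact HKT-manifold, every
$F\in C^\infty(M,\RR)$ can be changed by an additive constant so that
\begin{equation}\label{E:CY}
(\Ome+\pt\pt_J\phi)^n=e^F\Ome^n
\end{equation}
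is solvable for $\phi\in C^\infty(M,\RR)$.

\begin{theorem}\label{T:main}
Let $(M^{4n},I,J,K,\rho)$ be a compact connected hyper-Hermitian manifold, for
example an HKT-manifold. There are constants $C,m>0$, depending only on
$M,I,J,K,\rho$, such that whenever $F,\phi\in C^\infty(M,\RR)$ satisfy
(\ref{E:CY}) and $\max_M\phi=0$, one has
$$\|\phi\|_{L^\infty(M)}\leq C\exp\big(m\max_MF\big).$$
\end{theorem}

\begin{remark}
The main theorem of \cite{AS17} asserts, in the HKT case, a bound in terms of
the manifold and $\|F\|_{L^\infty(M)}$, so it is contained in Theorem
\ref{T:main}. Earlier it was known when the Obata holonomy lies in $SL_n(\HH)$
\cite{AV10} and when $(I,J,K)$ is locally flat \cite{AS13}. The extension to
hyper-Hermitian metrics is due to Sroka \cite{Sr22}. His bound involves only
$\|e^F\|_{L^p}$, for any $p>2$, a refinement which we do not recover.
\end{remark}

\subsection{Remarks on earlier proofs and on the method.}
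The proof in \cite{AS17} follows B\l ocki \cite{Bl}. It combines an $L^1$ bound
with the Alexandrov-Bakelman-Pucci (ABP) inequality, and uses twistor theory to
normalize local potentials. Sroka gave a much shorter proof by Moser iteration
\cite{Sr20}, and another one by means of an auxiliary complex Monge-Amp\`ere
equation \cite{Sr22}. The simplest earlier proof that we know is that of Gentili
and Vezzoni \cite[Section 2]{GV24}, modelled on Sz\'ekelyhidi \cite{Sz}. There
the ABP inequality and two determinant inequalities show that $\phi$ is close to
its minimum on a set of definite volume, and the Krylov-Safonov weak Harnack
inequality, iterated along a chain of balls, bounds $\phi$ in some $L^p$.
In the K\"ahler case there is also a recent short argument by the heat flow
\cite{GSS}, which relies on Yau's existence theorem.

All these proofs bound an integral of $\phi$ and then convert that bound into a
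pointwise one. We need neither step. We consider
$$\Phi(x,y)=\phi(x)-\eps\phi(y)+\psi(\dist(x,y))$$
with an explicit small $\eps>0$ and an explicit concave $\psi$, and check by the
second derivative test that $\Phi$ can have its minimum only on the diagonal.
The estimate then follows in one line. Apart from linear algebra, the only tools
are the formulas for the first and second variation of length.

\medskip

Several ingredients are borrowed. Doubling the variables with a concave function
of the distance is the method of Ishii and Lions \cite{IL}. Replacing the
distance by the length of a varied geodesic, which avoids the cut locus, is done
as in Andrews and Clutterbuck \cite{AC}. Our three variations correspond to the
parallel coupling, Kendall's reflection coupling \cite{K}, and the classical
radial barrier of Hopf. That the equation should enter through the implication
(\ref{E:pinch}) below is the idea behind the $\mathcal C$-subsolutions of
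\cite{Sz}. A three-point maximum principle was recently used for interior second
derivative estimates for Monge-Amp\`ere equations in \cite{HLT}. What appears to
be new is the small weight $\eps$ on the second point, together with the way the
three variations are combined to bound the oscillation.

\section{Background on real $(2,0)$-forms.}\setcounter{subsection}{1}
A $(2,0)$-form $\eta$ is called \textit{real} if $J\eta=\bar\eta$. We use two
basic facts from \cite{V02}, \cite{AV06}. First, $\Ome$ is real, and so is
$\pt\pt_Ju$ for every real valued function $u$. Second, at each point the formula
$$t(\eta)(X):=\eta(X,XJ)$$
defines an $\RR$-linear isomorphism $t$ from real $(2,0)$-forms onto real
quadratic forms invariant under $I,J,K$, and $t(\Ome)=\rho$.

\begin{lemma}\label{L:eigen}
Let $\eta$ be a real $(2,0)$-form on $T_xM$. The eigenvalues of $t(\eta)$ with
respect to $\rho$ are numbers $\lam_1,\dots,\lam_n$, each repeated four times,
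and $\eta^n=\lam_1\cdots\lam_n\,\Ome^n$. Moreover $\Ome^n\ne0$.
\end{lemma}

\begin{proof}
The symmetric operator representing $t(\eta)$ commutes with $I,J,K$. Hence $T_xM$
is an orthogonal sum of $n$ quaternionic lines on which this operator acts by
scalars $\lam_i$. Let $\Ome_i$ be the pull-back of $\Ome$ under the orthogonal
projection onto the $i$th line. Since $t$ is injective, $\Ome=\sum\Ome_i$ and
$\eta=\sum\lam_i\Ome_i$. Each line has complex dimension two, so $\Ome_i^2=0$,
while $\Ome_1\wedge\dots\wedge\Ome_n\neq0$. Now expand the $n$th powers.
\end{proof}

\section{Proof of the main result.}
Let $\nabla$ be the Levi-Civita connection of $\rho$ and $D$ the diameter of $M$.
We write $const$ for positive constants determined by $M,I,J,K,\rho$. For a real
valued function $u$ we put $Q_u:=t(\pt\pt_Ju)$.

\subsection{The quaternionic Hessian and the Riemannian one.}
The next lemma is a standard computation (compare \cite{AV06}).

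\begin{lemma}\label{L:hessian}
For every $u\in C^\infty(M,\RR)$ and every tangent vector $X$,
$$\Big|Q_u(X)-\frac14\sum_{L\in\{1,I,J,K\}}\nabla^2u(XL,XL)\Big|
\leq const\cdot|du|\,|X|^2.$$
\end{lemma}

\begin{proof}
We have $\pt_Ju=du\circ P$, where $P(Y):=-Y^{1,0}J$. As $\nabla$ is torsion free,
for vectors $Z,W$ of type $(1,0)$ we get
$$\pt\pt_Ju(Z,W)=-\nabla^2u(Z,WJ)+\nabla^2u(W,ZJ)
+du\big((\nabla_ZP)W-(\nabla_WP)Z\big).$$
Take $Z=\frac12(X-\sqrt{-1}XI)$ and $W=\frac12(XJ+\sqrt{-1}XK)$, the
$(1,0)$-parts of $X$ and $XJ$. The left hand side is then $Q_u(X)$. Since
$WJ=-\bar Z$ and $ZJ=\bar W$, the first two terms on the right add up to
$\nabla^2u(Z,\bar Z)+\nabla^2u(W,\bar W)$, which is the average in the statement.
The last term is bounded by $const\cdot|du|\,|X|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}.}
The following proposition records what the second derivative test gives for
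$\Phi$. It does not involve the equation, and is proved in Section
\ref{S:two-point}.

\begin{proposition}\label{P:two-point}
There is a constant $B\geq1$, depending only on $M,I,J,K,\rho$, with the
following property. Let $\phi\in C^\infty(M,\RR)$ satisfy $\rho+Q_\phi\geq0$, let
$\eps>0$, and let $\psi$ be a smooth function on $[0,\infty)$ with
$\psi'>0>\psi''$. Suppose that
\begin{equation}\label{E:Phi}
\Phi(x,y):=\phi(x)-\eps\phi(y)+\psi(\dist(x,y))
\end{equation}
attains its minimum over $M\times M$ at a point $(x,y)$ with $r:=\dist(x,y)>0$.
Then
\begin{enumerate}
\item[(a)] $Q_\phi(X)\geq-\eps-B\psi'(r)$ for every unit vector $X\in T_xM$;
\item[(b)] $Q_\phi(X)\geq-\eps-B\psi'(r)+|\psi''(r)|$ for some unit vector
$X\in T_xM$;
\item[(c)] $|\psi''(r)|\leq4\eps+B\psi'(r)/r$.
\end{enumerate}
\end{proposition}

{\it Step 1: what is needed from the equation.}

By Lemma \ref{L:eigen} the eigenvalues $\lam_1,\dots,\lam_n$ of $\rho+Q_\phi$
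satisfy $\lam_1\cdots\lam_n=e^F$, so they never vanish. At a minimum point of
$\phi$ they are all at least $1$, by Lemma \ref{L:hessian}. Hence $\max_MF\geq0$
and, $M$ being connected, $\rho+Q_\phi>0$ everywhere. Put
$\Lam:=2^{n-1}\exp(\max_MF)\geq1$. At each point of $M$,
\begin{equation}\label{E:pinch}
\min_i\lam_i\geq\tfrac12\quad\Longrightarrow\quad\max_i\lam_i\leq\Lam.
\end{equation}

{\it Step 2: the minimum of $\Phi$ lies on the diagonal.}

Set
$$m:=4B,\qquad a:=\frac1{2^{m+1}\Lam}<1,\qquad
\eps:=\frac{a^m}{8(1+D)^{m+1}}<\frac18,$$
and define $\psi$ by $\psi(0)=0$ and
$$\psi'(r)=\frac1m\Big(\frac a{a+r}\Big)^m,\qquad\mbox{so that}\qquad
-\psi''(r)=\frac{a^m}{(a+r)^{m+1}}=\frac{4B\psi'(r)}{a+r}.$$
With these choices $\eps+B\psi'<\frac12$, the function $|\psi''|$ is decreasing,
$|\psi''(a)|=\Lam$, and $|\psi''(D)|>8\eps$.

Suppose that the function (\ref{E:Phi}) attains its minimum at $(x,y)$ with
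$r=\dist(x,y)>0$, and apply Proposition \ref{P:two-point}. By (a), all
$\lam_i(x)$ are at least $\frac12$, so by (\ref{E:pinch}) they are at most
$\Lam$. Then (b) gives $|\psi''(r)|<\Lam$, that is, $r>a$. Now (c) gives
$$|\psi''(r)|\leq4\eps+\frac{a+r}{4r}\,|\psi''(r)|\leq4\eps+\frac12|\psi''(r)|.$$
Thus $|\psi''(r)|\leq8\eps$, which forces $r>D$, a contradiction.

\medskip

{\it Step 3: conclusion.}

By Step 2, $\min\Phi=(1-\eps)\min_M\phi$. Evaluating $\Phi$ at a pair $(x,y)$
with $\phi(x)=\min_M\phi$ and $\phi(y)=0$, we get
$(1-\eps)\min_M\phi\leq\min_M\phi+\psi(D)$. Since $\psi(D)\leq D$,
$$\|\phi\|_{L^\infty(M)}=-\min_M\phi\leq\frac D\eps
=8D(1+D)^{m+1}\,2^{m(m+n)}\exp\big(m\max_MF\big).$$
This proves Theorem \ref{T:main}. \qed

\section{Proof of Proposition \ref{P:two-point}.}\label{S:two-point}
We derive one inequality and substitute into it three times. Throughout,
$\psi'$ and $\psi''$ are evaluated at $r$, and $L$ runs over $\{1,I,J,K\}$.

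\subsection{The second derivative test.}
Let $\gamma\colon[0,r]\to M$ be a minimizing geodesic from $x$ to $y$, with unit
tangent field $T$. For a smooth vector field $V$ along $\gamma$, let $\ell(s)$ be
the length of the curve $\gamma_s(\tau):=\exp_{\gamma(\tau)}(sV(\tau))$. The
function $\ell$ is smooth near $s=0$, and the variation formulas
\cite[Ch. 1]{CE} read
$$\ell'(0)=\rho(V,T)\Big|_0^r,\qquad
\ell''(0)=E(V):=\int_0^r\Big(|(\nabla_TV)^\perp|^2-\rho(R(V,T)T,V)\Big)\,d\tau.$$
Here $R$ is the curvature tensor and $\perp$ denotes the component orthogonal to
$T$. There is no boundary term in $\ell''(0)$ because the endpoints move along
geodesics.

Since $\psi$ is increasing, the function
$$f(s):=\phi(\gamma_s(0))-\eps\phi(\gamma_s(r))+\psi(\ell(s))$$
satisfies $f(s)\geq\Phi(\gamma_s(0),\gamma_s(r))\geq\Phi(x,y)=f(0)$. The equality
$f'(0)=0$, valid for all $V$, means that
\begin{equation}\label{E:first}
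\nabla\phi(x)=\psi'\,T(0),\qquad\eps\nabla\phi(y)=\psi'\,T(r).
\end{equation}
The inequality $f''(0)\geq0$ means that
\begin{equation}\label{E:second}
\nabla^2\phi(V(0),V(0))-\eps\nabla^2\phi(V(r),V(r))\geq
|\psi''|\Big(\rho(V,T)\Big|_0^r\Big)^2-\psi'E(V).
\end{equation}

Now let $X\in T_xM$ and $Y\in T_yM$ have length at most $1$, and let
$V_1,V_I,V_J,V_K$ be fields along $\gamma$ with $V_L(0)=XL$ and $V_L(r)=\pm YL$,
the signs being arbitrary. Average (\ref{E:second}) over these four fields. By
Lemma \ref{L:hessian} and (\ref{E:first}), the left hand side becomes
$Q_\phi(X)-\eps Q_\phi(Y)$, up to an error of at most $const\cdot\psi'$. By
hypothesis $Q_\phi(Y)\geq-1$. Keeping only the first of the four squares on the
right, we obtain
\begin{equation}\label{E:key}
Q_\phi(X)+\eps\geq\frac{|\psi''|}4\Big(\rho(V_1,T)\Big|_0^r\Big)^2
-\psi'\cdot\big(const+\max_LE(V_L)\big).
\end{equation}

\subsection{End of the proof: three variations.}
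If $U$ is a parallel unit field along $\gamma$, then $|UL|=1$ and
$|\nabla_T(UL)|\leq const$, because $\nabla I,\nabla J,\nabla K$ are bounded.
Recall also that $R$ is bounded and that $r\leq D$.

\medskip

(a) Extend a unit vector $X\in T_xM$ to a parallel field $U$, and take $V_L=UL$,
$Y=U(r)$. Then $E(V_L)\leq const$, and (\ref{E:key}) gives
$$Q_\phi(X)+\eps\geq-const\cdot\psi'.$$

(b) Take $V_1=(1-2\tau/r)T$ and $V_L=TL$ for $L=I,J,K$, so that $X=T(0)$ and
$Y=T(r)$. Since $(\nabla_TV_1)^\perp=0$, we still have $E(V_L)\leq const$ for all
$L$. Now $\rho(V_1,T)|_0^r=-2$, and (\ref{E:key}) gives
$$Q_\phi(T(0))+\eps\geq|\psi''|-const\cdot\psi'.$$

(c) Take $V_L=(\tau/r)TL$, so that $X=0$ and $Y=T(r)$. Then
$|\nabla_TV_L|\leq const/r$, whence $E(V_L)\leq const/r$. Here
$\rho(V_1,T)|_0^r=1$, and (\ref{E:key}) gives
$$\eps\geq\tfrac14|\psi''|-const\cdot\psi'/r.$$

These are the three assertions of Proposition \ref{P:two-point}, for any $B\geq1$
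which is at least four times each of the three constants. \qed

\begin{thebibliography}{99}

\bibitem{A03} S. Alesker, Non-commutative linear algebra and plurisubharmonic
functions of quaternionic variables. Bull. Sci. Math. 127 (2003), 1--35.

\bibitem{A13} S. Alesker, Solvability of the quaternionic Monge-Amp\`ere equation
on compact manifolds with a flat hyperK\"ahler metric. Adv. Math. 241 (2013),
192--219.

\bibitem{AS13} S. Alesker, E. Shelukhin, On a uniform estimate for the
quaternionic Calabi problem. Israel J. Math. 197 (2013), 309--327.

\bibitem{AS17} S. Alesker, E. Shelukhin, A uniform estimate for general
quaternionic Calabi problem (with appendix by Daniel Barlet). Adv. Math. 316
(2017), 1--52; arXiv:1502.02267.

\bibitem{AV06} S. Alesker, M. Verbitsky, Plurisubharmonic functions on
hypercomplex manifolds and HKT-geometry. J. Geom. Anal. 16 (2006), 375--399.

\bibitem{AV10} S. Alesker, M. Verbitsky, Quaternionic Monge-Amp\`ere equation and
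Calabi problem for HKT-manifolds. Israel J. Math. 176 (2010), 109--138.

\bibitem{AC} B. Andrews, J. Clutterbuck, Sharp modulus of continuity for
parabolic equations on manifolds and lower bounds for the first eigenvalue.
Anal. PDE 6 (2013), 1013--1024.

\bibitem{Bl} Z. B\l ocki, On uniform estimate in Calabi-Yau theorem. Sci. China
Ser. A 48 (2005), suppl., 244--247.

\bibitem{CE} J. Cheeger, D. Ebin, Comparison theorems in Riemannian geometry.
North-Holland, 1975.

\bibitem{DS} S. Dinew, M. Sroka, On the Alesker-Verbitsky conjecture on
hyperK\"ahler manifolds. Geom. Funct. Anal. 33 (2023), 875--911.

\bibitem{GV24} G. Gentili, L. Vezzoni, Fully non-linear elliptic equations on
compact hyperk\"ahler manifolds. arXiv:2409.00420.

\bibitem{GV26} G. Gentili, L. Vezzoni, HKT geometry on locally conformally
hyperk\"ahler manifolds. arXiv:2610.07897.

\bibitem{GSS} B. Guo, J. Song, J. Sturm, An elementary proof of Ko\l odziej's
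$L^\infty$-estimate. arXiv:2612.34180.

\bibitem{HLT} J.-Y. Hung, J. Liu, N. Trudinger, A new approach to interior
estimates for fully nonlinear elliptic equations. arXiv:2610.15457.

\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear
second-order elliptic partial differential equations. J. Differential Equations
83 (1990), 26--78.

\bibitem{K} W. S. Kendall, Nonnegative Ricci curvature and the Brownian coupling
property. Stochastics 19 (1986), 111--129.

\bibitem{Sr20} M. Sroka, The $C^0$ estimate for the quaternionic Calabi
conjecture. Adv. Math. 370 (2020), 107237; arXiv:1906.04443.

\bibitem{Sr22} M. Sroka, Sharp uniform bound for the quaternionic Monge-Amp\`ere
equation on hyperhermitian manifolds. arXiv:2211.00959.

\bibitem{Sz} G. Sz\'ekelyhidi, Fully non-linear elliptic equations on compact
Hermitian manifolds. J. Differential Geom. 109 (2018), 337--378.

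\bibitem{V02} M. Verbitsky, HyperK\"ahler manifolds with torsion, supersymmetry
and Hodge theory. Asian J. Math. 6 (2002), 679--712.

\bibitem{Yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge-Amp\`ere equation, I. Comm. Pure Appl. Math. 31 (1978),
339--411.

\end{thebibliography}
\end{document}
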